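\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\dot{W}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact high moment asymptotics for nonlinear stochastic time-fractional slow and fast diffusion equations on $\R^d$}
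\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
We find the exact growth of the high moments of the solution to
\[
\left(\partial^\beta+\frac{\nu}{2}(-\Delta)^{\alpha/2}\right)u(t,x)=I_t^\gamma\left[\rho(u(t,x))\W(t,x)\right],\quad t>0,\ x\in\R^d,
\]
driven by space-time white noise. Let $\theta=2(\beta+\gamma)-1-d\beta/\alpha$, and let $|\rho(z)/z|$ be bounded away from zero and tend to $\lambda$ at infinity. For all $\alpha>0$, $\beta\in(0,2]$ and $\gamma\ge0$ allowed by Dalang's condition,
\[
\log\E\left[|u(t,x)|^p\right]\sim\calE\,\lambda^{2/\theta}p^{1+1/\theta}\,t\qquad\text{as $p\to\infty$ and $p^{1/\theta}t\to\infty$},
\]
where $\calE\in(0,\infty)$ is the value of a deterministic variational problem. No sign condition is imposed on the fundamental solution. We express $\calE$ through a Gagliardo--Nirenberg constant when $\beta+\gamma\le1$, and also for the stochastic wave equation on $\R$, where $\calE=\frac13(2\nu)^{-1/4}$. We prove that this expression is false for large $\gamma$. The exact logarithmic upper tail of the solution follows.

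\vspace{2ex}
\textbf{MSC 2020 subject classifications:}
Primary 60H15. Secondary 60F10, 35R60, 35R11.

\vspace{2ex}
\textbf{Keywords:}
stochastic time-fractional diffusion equations, stochastic wave equation, moment Lyapunov exponents, intermittency, Gagliardo--Nirenberg inequality.
\vspace{4ex}
\end{minipage}
\end{center}

\section{Introduction}
This paper is concerned with the moments of the solution to the nonlinear equation
\begin{align}\label{E:SPDE}
\begin{cases}
\displaystyle\left(\partial^\beta+\frac{\nu}{2}(-\Delta)^{\alpha/2}\right)u(t,x)=I_t^\gamma\left[\rho(u(t,x))\W(t,x)\right],& t>0,\ x\in\R^d,\\[0.4em]
u(0,\cdot)=u_0&\text{if $\beta\in(0,1]$},\\[0.2em]
u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1&\text{if $\beta\in(1,2]$},
\end{cases}
\end{align}
with $\alpha>0$, $\gamma\ge0$ and $\nu>0$. Here $\partial^\beta$ is the Caputo derivative in time, $I_t^\gamma$ is the Riemann--Liouville integral ($I_t^0$ being the identity), $\W$ is a space-time white noise, and $\rho$ is Lipschitz continuous. For $d=1$, $\alpha=2$ and $\gamma=0$, the choices $\beta=1$ and $\beta=2$ give the {\it stochastic heat equation} (SHE) and the {\it stochastic wave equation} (SWE).

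Chen, Hu and Nualart \cite{CHN} solved \eqref{E:SPDE} for $\alpha\le2$ and $\beta<2$, and Chen, Guo and Song \cite{CGS} extended the framework to the remaining parameters. The relevant hypothesis is {\it Dalang's condition}
\begin{align}\label{E:Dalang}
\begin{cases}
d<2\alpha+\frac{\alpha}{\beta}\min(2\gamma-1,0)&\text{if $\beta\in(0,2)$},\\
d<\alpha\min(2,1+\gamma)&\text{if $\beta=2$},
\end{cases}
\end{align}
which we assume throughout. It implies that
\begin{align}\label{E:theta}
d<2\alpha\qquad\text{and}\qquad\theta:=2(\beta+\gamma)-1-d\beta/\alpha>0.
\end{align}

\bigskip
Intermittency of the solution is measured by the Lyapunov exponents
\[
\overline{m}_p(x):=\limsup_{t\to\infty}\frac1t\log\E\left[|u(t,x)|^p\right],\qquad
\underline{m}_p(x):=\liminf_{t\to\infty}\frac1t\log\E\left[|u(t,x)|^p\right].
\]
The moment estimates in \cite[Theorems 3.1, 3.2 and 3.5]{CHN} give
\begin{align}\label{E:CHN}
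\overline{m}_p(x)\le Cp^{1+1/\theta},\qquad p\ge2,
\end{align}
together with a lower bound $\underline{m}_p(x)\ge cp$ for certain equations with $\beta\le1$. Using the Feynman diagram method of Hu and Wang \cite{HW}, Chen, Guo and Song \cite[Theorem 1.1]{CGS} showed that the power of $p$ in \eqref{E:CHN} is correct when $\rho$ is linear, the fundamental solution $Y$ is nonnegative (with $\beta<2$, or for the SWE), the initial data are constant, and $p$ is an even integer. The constants in their two bounds do not match. As far as we know, the exact constant has not been found even for the linear SWE; see the recent account in \cite[Section 1.3.2]{ChenStrat}.

We remove these four restrictions and identify the constant. Suppose that $|\rho(z)|\ge l_\rho|z|$ for some $l_\rho>0$, as in the lower bound of \cite{CHN}, and that $|\rho(z)/z|\to\lambda$ as $|z|\to\infty$. Under the conditions \eqref{E:J1} and \eqref{E:J2} on the initial data, we prove that
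\begin{align}\label{E:Main}
\lim_{p\to\infty,\ p^{1/\theta}t\to\infty}\frac{\log\E\left[|u(t,x)|^p\right]}{p^{1+1/\theta}\,t}=\calE\lambda^{2/\theta}
\end{align}
in the whole range \eqref{E:Dalang}. The constant is
\begin{align}\label{E:calE}
\calE=\lim_{T\to\infty}\frac1T\sup_{h\in L^2([0,T]\times\R^d)}\left\{\log|v_h(T,0)|-\frac12\int_0^T\!\!\int_{\R^d}h(s,y)^2\,\ud y\,\ud s\right\},
\end{align}
where $v_h$ solves the deterministic equation $v_h=1+Y\star(hv_h)$ and ``$\star$'' is the space-time convolution. For every real $p>1$ we also prove the lower bound
\begin{align}\label{E:MainLow}
\underline{m}_p(x)\ge\calE\,l_\rho^{2/\theta}\,p\,(p-1)^{1/\theta},
\end{align}
which does not require $|\rho(z)/z|$ to converge. Hence the order in \eqref{E:CHN} is sharp for all parameters.

\bigskip
There is a natural candidate for $\calE$. Introduce the Gagliardo--Nirenberg constant
\begin{align}\label{E:S}
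\calS:=\inf_{0\ne\varphi\in H^{\alpha/2}(\R^d)}\frac{\|\varphi\|_{L^2}^2+\frac\nu2\|(-\Delta)^{\alpha/4}\varphi\|_{L^2}^2}{\|\varphi\|_{L^4}^2},
\end{align}
which is positive because $d<2\alpha$, and the strictly decreasing function
\begin{align}\label{E:e}
\sfe(\Sigma):=\sup_{\mu>0}\left\{\mu-\frac12\Sigma^2\mu^{1+\theta}\right\}=\frac{\theta}{1+\theta}\left(\frac{2}{(1+\theta)\Sigma^2}\right)^{1/\theta},\qquad\Sigma>0.
\end{align}
Potentials $h$ that do not depend on time give $\calE\ge\sfe(\calS)$. We show that equality holds when $\beta+\gamma\le1$ and for the SWE. It does not hold in general: when $\gamma$ is large, a potential that is periodic in time does strictly better.

Let us list some special cases. When $\alpha=2$ and $d=1$, one has $\calS^2=\frac{16}{3}\sqrt{\nu/2}$; see \eqref{E:Nagy}.
\begin{enumerate}[(1)]
\item For the SWE, $\theta=2$ and \eqref{E:Main} reads
\[
\log\E\left[|u(t,x)|^p\right]\sim\frac{\lambda}{3(2\nu)^{1/4}}\,p^{3/2}\,t.
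\]
The upper bound of order $p^{3/2}$ is in \cite{CDWave}, and the lower bound of this order, for linear $\rho$, is in \cite{CGS}.
\item For the SHE, $\theta=1/2$ and $\calE=1/(24\nu)$. This agrees with the exponents $\lambda^4p(p^2-1)/(24\nu)$ of the linear equation \cite{BC,XChen,DT}. For nonlinear $\rho$, moment comparison \cite{JKM} gives bounds in terms of the infimum and the supremum of $|\rho(z)/z|$. By \eqref{E:Main}, only the behavior at infinity matters.
\item The slow diffusion equations ($\beta\le1$) with $\gamma=0$, and those with $\gamma=1-\beta$ studied in \cite{Chen17,MN}, satisfy $\calE=\sfe(\calS)$ for all admissible $\alpha$ and $d$. For instance, if $\gamma=1-\beta$, $\alpha=2$ and $d=1$, then
\[
\calE=\frac{2-\beta}{4-\beta}\left(\frac{3}{2(4-\beta)\sqrt{2\nu}}\right)^{2/(2-\beta)}.
\]
\item If $\alpha>2$ or $\beta>\max(1,\alpha)$, the nonnegativity theorem of \cite{CHN} does not apply. Both \eqref{E:Main} and \eqref{E:MainLow} remain valid.
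\end{enumerate}
Two questions are not settled here. When $\beta+\gamma>1$ and the equation is not the SWE, we have the formula \eqref{E:calE} and explicit two-sided bounds for $\calE$, but no closed form. We also do not prove that $\underline m_p=\overline m_p$ for a fixed $p$.

\bigskip
Exact moment asymptotics are known for linear wave and fractional equations with noises that are smoother in time. We refer to \cite{BCC,CE} for time-independent noise, and to Balan, Chen and Wang \cite{BCW1} for the wave equation on $\R$ with Riesz covariance in time and space. The lower bound in \cite{BCW1} applies H\"older's inequality to the product of the solution and an exponential functional with a deterministic shift. We use the same device, but with the random shift $hu/\rho(u)$, which makes the equation for the tilted mean linear. The upper bound in \cite{BCW1} rests on the analysis in \cite{BCW2} of bounded potentials that vary slowly in time. White noise forces us to consider all square integrable potentials. Our upper bound starts from the entropy identity behind the Bou\'e--Dupuis formula \cite{BD,Lehec}, and its main step is a stability estimate for the controlled equation that is uniform in the time horizon. To compute $\calE$ for the SWE, we reparametrize the two families of characteristics in the manner of Sinkhorn's matrix scaling \cite{Sinkhorn}, and then apply Keller's eigenvalue bound \cite{Keller} on each characteristic.

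\bigskip
The paper is organized in the following way. Section \ref{S:Notation} fixes the notation, and Section \ref{S:Main} states the results. Section \ref{S:Pot} studies the fundamental solution in the presence of a potential. The two moment bounds are proved in Section \ref{S:Proof}, and the value of $\calE$ is the subject of Section \ref{S:Value}.

\section{Preliminaries and notation}\label{S:Notation}
Let $(\calF_t)$ be the augmented filtration generated by $W$, and let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. We write $\|f\|_{[s,t]}$ for the norm of $L^2([s,t]\times\R^d)$. The real space $L^2([0,t]\times\R^d)$ is denoted by $\calH_t$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. We set
\[
(f\star g)(t,x):=\int_0^t\!\!\int_{\R^d}f(t-s,x-y)g(s,y)\,\ud y\,\ud s,
\]
and $f\star(g\W)$ is the corresponding Walsh integral \cite{Walsh}. The letter $C$ stands for finite constants that may change from line to line.

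The fundamental solution $Y$ is the real function with spatial Fourier transform
\begin{align}\label{E:FY}
\widehat Y(t,\xi)=t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}\left(-\tfrac\nu2t^\beta|\xi|^\alpha\right),
\end{align}
where $E_{a,b}$ is the Mittag-Leffler function. Under \eqref{E:Dalang} one has $C_\sharp:=\|Y(1,\cdot)\|_{L^2}^2<\infty$; see \cite{CHN,CGS}. It follows from \eqref{E:FY} that
\begin{align}\label{E:YScale}
Y(t,x)=t^{\beta+\gamma-1-d\beta/\alpha}Y(1,t^{-\beta/\alpha}x),\qquad\|Y(t,\cdot)\|_{L^2}^2=C_\sharp t^{\theta-1}.
\end{align}
By \cite[(1.80)]{Podlubny} and analytic continuation,
\begin{align}\label{E:Laplace}
\int_0^\infty e^{-zt}\widehat Y(t,\xi)\,\ud t=\frac{z^{-\gamma}}{z^\beta+\frac\nu2|\xi|^\alpha},\qquad\Re z>0.
\end{align}
For $c>0$ put $f^{(c)}(t,x):=c^{\beta+\gamma}f(ct,c^{\beta/\alpha}x)$. Then \eqref{E:YScale} gives
\begin{align}\label{E:Scale}
(Y\star f)(ct,c^{\beta/\alpha}x)=(Y\star f^{(c)})(t,x),\qquad\|f^{(c)}\|_{[0,t]}^2=c^\theta\|f\|_{[0,ct]}^2.
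\end{align}
As in \cite{CHN}, let $\calL_0:=Y^2$, $\calL_{n+1}:=\calL_n\star\calL_0$ and $\calK(t,x;b):=\sum_{n\ge0}b^{2(n+1)}\calL_n(t,x)$ for $b>0$. We abbreviate $\calK(t,x):=\calK(t,x;1)$. With $m_*:=(C_\sharp\Gamma(\theta))^{1/\theta}$, we have
\begin{align}\label{E:KInt}
\int_0^\infty\!\!\int_{\R^d}e^{-\mu t}\calK(t,x;b)\,\ud x\,\ud t=\sum_{n\ge1}\left(b^2m_*^\theta\mu^{-\theta}\right)^n<\infty\qquad\text{for $\mu>b^{2/\theta}m_*$}.
\end{align}

\bigskip
Let $J_0$ be the solution of \eqref{E:SPDE} with $\rho\equiv0$. We always assume that, for some $C_0$,
\begin{align}\label{E:J1}
|J_0(t,x)|\le C_0e^{C_0t}\qquad\text{for all $t>0$ and $x\in\R^d$}.
\end{align}
For the lower bounds we also assume that, for some $c_0,t_0>0$,
\begin{align}\label{E:J2}
|J_0(t,x)|\ge c_0\qquad\text{for all $t\in(0,t_0]$ and $x\in\R^d$}.
\end{align}
Both conditions hold for constant initial data with $u_0\ne0$. In the range $\alpha\le2$, $\beta<2$ of \cite{CHN}, and for the SWE, $J_0$ is obtained by convolving the data with rescaled finite measures. There \eqref{E:J1} holds for all bounded data, and \eqref{E:J2} holds if in addition $\inf u_0>0$ and either $\beta\le1$ or $u_0$ is uniformly continuous.

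The solution of \eqref{E:SPDE} is the unique predictable random field such that
\begin{align}\label{E:Mild}
u=J_0+Y\star(\rho(u)\W),\qquad\sup_{t\le T,\,x\in\R^d}\|u(t,x)\|_p<\infty\quad\text{for all $T$ and $p$}.
\end{align}
It is given by the usual Picard iteration; see \cite{CHN,CGS}. For $c>0$ and $x\in\R^d$, the field $\tilde u(s,y):=u(s/c,x+c^{-\beta/\alpha}y)$ satisfies, with a rescaled white noise,
\begin{align}\label{E:ScaleU}
\tilde u=J+c^{-\theta/2}\,Y\star(\rho(\tilde u)\W),\qquad J(s,y):=J_0(s/c,x+c^{-\beta/\alpha}y),
\end{align}
and $u(t,x)=\tilde u(ct,0)$. We put
\[
\underline\lambda:=\liminf_{|z|\to\infty}|\rho(z)/z|,\qquad\overline\lambda:=\limsup_{|z|\to\infty}|\rho(z)/z|.
\]
The lower bounds require that, for some $l_\rho>0$,
\begin{align}\label{E:lingrow}
|\rho(z)|\ge l_\rho|z|\qquad\text{for all $z\in\R$}.
\end{align}

We will use the inequality $\|w\|_{L^4}^4\le3^{-1/2}\|w\|_{L^2}^3\|w'\|_{L^2}$ of Sz.-Nagy \cite{Nagy} in the equivalent form
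\begin{align}\label{E:Nagy}
\int_\R\left(w'(x)^2+\mu^2w(x)^2\right)\ud x\ge\left(\tfrac{16}{3}\mu^3\right)^{1/2}\|w\|_{L^4}^2,\qquad w\in H^1(\R),\ \mu>0.
\end{align}
Equality holds for $w(x)=1/\cosh(\mu x)$.

\section{Main results}\label{S:Main}
Conditions \eqref{E:Dalang} and \eqref{E:J1} are in force in this section. The first theorem introduces the constant.

\begin{theorem}[The variational constant]\label{T:Const}
The limit $\calE$ in \eqref{E:calE} exists, and $0<\sfe(\calS)\le\calE\le m_*/2$.
\end{theorem}
The proof occupies Section \ref{S:Pot}. The next two theorems are the moment bounds.

\begin{theorem}[Upper bound]\label{T:Upper}
For every $\epsilon>0$ there are finite constants $p_0$ and $C$ such that
\[
\|u(t,x)\|_p\le C\exp\left(\big(\calE\,\overline\lambda^{2/\theta}+\epsilon\big)\,p^{1/\theta}\,t\right)\qquad\text{for all $p\ge p_0$, $t>0$ and $x\in\R^d$}.
\]
\end{theorem}

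\begin{theorem}[Lower bound]\label{T:Lower}
Assume \eqref{E:J2} and \eqref{E:lingrow}. For every $\epsilon>0$ and $p_0>1$ there is a finite $T_0$ such that
\[
\|u(t,x)\|_p\ge\exp\left(\big(\calE\,\underline\lambda^{2/\theta}-\epsilon\big)\,(p-1)^{1/\theta}\,t\right)
\]
whenever $p\ge p_0$, $(p-1)^{1/\theta}t\ge T_0$ and $x\in\R^d$. In particular, \eqref{E:MainLow} holds for all $p>1$.
\end{theorem}
These are proved in Section \ref{S:Proof}. Together they give our main result.

\begin{theorem}[Exact asymptotics]\label{T:Main}
Assume \eqref{E:J2}, \eqref{E:lingrow} and $\underline\lambda=\overline\lambda=\lambda$. Then:
\begin{enumerate}[(1)]
\item The limit \eqref{E:Main} holds over real $p$, uniformly in $x\in\R^d$. In particular, it holds as $p\to\infty$ for each fixed $t>0$, and
\[
\lim_{p\to\infty}\frac{\underline m_p(x)}{p^{1+1/\theta}}=\lim_{p\to\infty}\frac{\overline m_p(x)}{p^{1+1/\theta}}=\calE\lambda^{2/\theta}.
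\]
\item For all $t>0$ and $x\in\R^d$,
\begin{align}\label{E:Tail}
\lim_{z\to\infty}\frac{\log P(|u(t,x)|>z)}{(\log z)^{1+\theta}}=-\frac{\theta^\theta}{(1+\theta)^{1+\theta}\,\calE^\theta\lambda^2t^\theta}.
\end{align}
If $\calE=\sfe(\calS)$, the right-hand side equals $-\calS^2/(2\lambda^2t^\theta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorems \ref{T:Upper} and \ref{T:Lower}. For (2) we use Kasahara's Tauberian theorem \cite[Theorem 4.12.7]{BGT}. For a random variable $X\ge0$ with all exponential moments and $B>0$, it states that $\log P(X>y)\sim-By^{1+\theta}$ as $y\to\infty$ if and only if
\[
\log\E\left[e^{pX}\right]\sim\frac{\theta}{1+\theta}\big((1+\theta)B\big)^{-1/\theta}p^{1+1/\theta}\qquad\text{as $p\to\infty$}.
\]
Take $X=\log(1\vee|u(t,x)|)$ and apply (1).
\end{proof}

The last theorem concerns the value of the constant. Its proof is in Section \ref{S:Value}.

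\begin{theorem}[Value of the constant]\label{T:Value}
\mbox{}
\begin{enumerate}[(1)]
\item If $\beta+\gamma\le1$, then $\calE=\sfe(\calS)$.
\item If $\alpha=\beta=2$, $\gamma=0$ and $d=1$, then $\calE=\sfe(\calS)=\frac13(2\nu)^{-1/4}$.
\item Fix $\alpha>d/2$, $\beta\in(0,2]$ and $\nu>0$. Then $\calE>\sfe(\calS)$ for all sufficiently large $\gamma$.
\end{enumerate}
\end{theorem}

\section{Fundamental solutions with a potential}\label{S:Pot}
Given $h,\psi\in\calH_t$, consider on $[0,t]\times\R^d$ the equation
\begin{align}\label{E:Det}
v=g+Y\star(hv+\psi).
\end{align}
If $g$ is bounded and measurable, there is a unique bounded solution. Indeed, by \eqref{E:YScale} and the Cauchy--Schwarz inequality, $Y\star\psi$ is bounded, and $v\mapsto Y\star(hv)$ is a contraction for the norm $\sup_{s,y}e^{-\mu s}|v(s,y)|$ when $\mu$ is large.

For a fixed point $(t,x)$, define $k^h_{t,x}:=\sum_{n\ge0}k_n$, where
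\[
k_0(s,y):=Y(t-s,x-y),\qquad k_{n+1}(s,y):=\int_s^t\!\!\int_{\R^d}k_n(r,z)h(r,z)Y(r-s,z-y)\,\ud z\,\ud r.
\]
The value $k^h_{t,x}(s,y)$ depends only on the restriction of $h$ to $[s,t]\times\R^d$.

\begin{lemma}\label{L:k}
\begin{enumerate}[(1)]
\item For every $b>0$ and almost every $(s,y)$,
\begin{align}\label{E:kK}
k^h_{t,x}(s,y)^2\le b^{-2}\calK(t-s,x-y;b)\exp\left(b^{-2}\|h\|_{[s,t]}^2\right).
\end{align}
\item Let $g$ and $v$ be measurable with $(\calK\star(g^2+v^2))(t,x)<\infty$. If \eqref{E:Det} holds almost everywhere and at the point $(t,x)$, then
\begin{align}\label{E:Rep}
v(t,x)=g(t,x)+\langle k^h_{t,x},hg+\psi\rangle.
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
The function $k_n$ is an integral over $n$ points with ordered times in $[s,t]$. By the Cauchy--Schwarz inequality,
\[
|k_n(s,y)|\le\calL_n(t-s,x-y)^{1/2}\,\|h\|_{[s,t]}^n/\sqrt{n!}\,,
\]
and this remains true if $Y$ and $h$ are replaced by their absolute values. Multiply and divide by $b^n$, sum over $n$, and apply the Cauchy--Schwarz inequality again to get (1). The same bound justifies Fubini's theorem when \eqref{E:Det} is iterated, which gives
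\[
v(t,x)=g(t,x)+\sum_{j<n}\langle k_j,hg\rangle+\sum_{j\le n}\langle k_j,\psi\rangle+\langle k_n,hv\rangle.
\]
Since $\langle|k_n|,|hv|\rangle\le(\calK\star v^2)(t,x)^{1/2}\|h\|^{n+1}/\sqrt{n!}$, and similarly for the other terms, we may let $n\to\infty$.
\end{proof}

\subsection{The growth rate}
Define
\[
\Psi(t):=\sup_{h\in\calH_t}\|k^h_{t,0}\|\,e^{-\|h\|^2/2}.
\]
By translation invariance, $\Psi$ is nondecreasing and
\begin{align}\label{E:kPsi}
\|k^h_{t,x}\|_{[s,t]}\le\Psi(t-s)\exp\left(\tfrac12\|h\|_{[s,t]}^2\right).
\end{align}
From \eqref{E:kK} with $b=2$ and \eqref{E:KInt},
\begin{align}\label{E:Crude}
\|k^h_{t,0}\|\le C\exp\left(Ct+\|h\|^2/8\right).
\end{align}
The choice $h=0$ shows that $\Psi(t)\ge\|Y\|_{[0,1]}>0$ for $t\ge1$. Hence there is a constant $C_1$ such that, for $t\ge1$,
\begin{align}\label{E:Apriori}
\|k^h_{t,0}\|\,e^{-\|h\|^2/2}\ge\tfrac12\Psi(t)\quad\Longrightarrow\quad\|h\|^2\le C_1t.
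\end{align}

\begin{proposition}\label{P:Rate}
The limit of $t^{-1}\log\Psi(t)$ as $t\to\infty$ exists and belongs to $[0,m_*/2]$.
\end{proposition}
\begin{proof}
Let $t=t_1+t_2$ with $t_1,t_2\ge1$. Take $h,\psi\in\calH_t$ with $\|h\|^2\le C_1t$ and $\|\psi\|\le1$, and let $v=Y\star(hv+\psi)$, so that $v(t,0)=\langle k^h_{t,0},\psi\rangle$. Split $h=h_1+h_2$ into its parts before and after time $t_1$. By \eqref{E:Rep} and \eqref{E:kPsi}, $|v|\le\Psi(t_1)e^{\|h_1\|^2/2}$ up to time $t_1$. Therefore $g:=Y\star(h_1v+\psi)$ satisfies
\[
\sup|g|\le\|Y\|_{[0,t]}\left(1+\|h\|\Psi(t_1)e^{\|h_1\|^2/2}\right).
\]
Since $v=g+Y\star(h_2v)$, the same two formulas give
\[
|v(t,0)|\le\left(1+\|h\|\Psi(t_2)e^{\|h_2\|^2/2}\right)\sup|g|.
\]
Taking the supremum over $\psi$ and $h$, and using \eqref{E:Apriori}, we obtain
\[
\Psi(t_1+t_2)\le C(t_1+t_2)^{1+\theta/2}\Psi(t_1)\Psi(t_2).
\]
By a theorem of de Bruijn and Erd\H{o}s \cite{dBE}, if $a_{m+n}\le a_m+a_n+\varphi(m+n)$ with $\varphi$ positive and increasing and $\sum_n\varphi(n)n^{-2}<\infty$, then $a_n/n$ converges in $[-\infty,\infty)$. We apply it to $a_n=\log\Psi(n)$ and pass to real $t$ by monotonicity. The limit is nonnegative because $\Psi$ is nondecreasing. It is at most $m_*/2$ by \eqref{E:kK} and \eqref{E:KInt} with $b=1$.
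\end{proof}

From now on $\calE$ denotes the limit in Proposition \ref{P:Rate}. We check in Section \ref{SS:Const} that it coincides with \eqref{E:calE}.

\subsection{Some test potentials}
\begin{lemma}\label{L:Test}
Let $f:\R\times\R^d\to\R$ satisfy $\|f(t,\cdot)\|_{L^2}\le Ce^t$ for all $t\in\R$, and set
\begin{align}\label{E:U}
U(t,x):=\int_{-\infty}^t\int_{\R^d}Y(t-s,x-y)f(s,y)\,\ud y\,\ud s.
\end{align}
Suppose that $f=hU$, where $\limsup_{t\to\infty}t^{-1}\|h\|_{[0,t]}^2\le\Sigma^2$, and that
\[
\limsup_{t\to\infty}e^{-t}\sup_x|U(t,x)|>0.
\]
Then $\calE\ge\sfe(\Sigma)$.
\end{lemma}
\begin{proof}
By \eqref{E:YScale}, $|U(t,x)|\le Ce^t$. For $t\ge0$ we have $U=g+Y\star(hU)$, where $g$ is the contribution of $s<0$ to \eqref{E:U}, and
\[
|g(t,x)|\le C\int_0^\infty(t+r)^{(\theta-1)/2}e^{-r}\,\ud r\le C(1+t)^{\theta/2}.
\]
Fix $\mu>0$. By \eqref{E:Scale}, the function $U(\mu t,\mu^{\beta/\alpha}x)$ solves an equation of the same form with the potential $h^{(\mu)}$. So \eqref{E:Rep} and \eqref{E:kPsi} yield
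\[
\sup_x|U(\mu t,x)|\le C(1+\mu t)^{\theta/2}\left(1+\|h^{(\mu)}\|_{[0,t]}\Psi(t)\exp\left(\tfrac12\|h^{(\mu)}\|_{[0,t]}^2\right)\right).
\]
Here $\|h^{(\mu)}\|_{[0,t]}^2\le(\Sigma^2\mu^{1+\theta}+o(1))t$. Comparing the exponential rates, we get $\mu\le\calE+\frac12\Sigma^2\mu^{1+\theta}$.
\end{proof}

For $\Re z>0$, let $G_z$ be the function with Fourier transform $(z^\beta+\frac\nu2|\xi|^\alpha)^{-1}$. It is in $L^2(\R^d)$ because $d<2\alpha$. By \eqref{E:Laplace}, for $f_0\in L^2(\R^d)$,
\begin{align}\label{E:Mode}
\int_{-\infty}^t\int_{\R^d}Y(t-s,x-y)e^{zs}f_0(y)\,\ud y\,\ud s=e^{zt}z^{-\gamma}(G_z*f_0)(x).
\end{align}
In what follows, a quotient is taken to be zero where its numerator vanishes.

\begin{lemma}\label{L:Ground}
For every $\Sigma>\calS$ there is a real nonzero $f_0\in L^2(\R^d)$, not depending on $\beta$ or $\gamma$, such that $\phi:=G_1*f_0$ satisfies
\[
\inf_{\{f_0\ne0\}}|\phi|>0\qquad\text{and}\qquad\|f_0/\phi\|_{L^2}<\Sigma.
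\]
\end{lemma}
\begin{proof}
Let $\calQ(\varphi)$ be the numerator in \eqref{E:S}, and choose a real $\varphi\in C_c^\infty(\R^d)$ with $\calQ(\varphi)<\Sigma\|\varphi\|_{L^4}^2$. The Birman--Schwinger operator $\chi\mapsto\varphi\,(G_1*(\varphi\chi))$ is nonnegative and Hilbert--Schmidt on $L^2(\R^d)$. Its largest eigenvalue is
\[
\kappa=\sup_{w\ne0}\frac{\int\varphi^2w^2}{\calQ(w)}\ge\frac{\|\varphi\|_{L^4}^4}{\calQ(\varphi)}.
\]
Let $\chi$ be a real eigenfunction, and put $\phi_1:=G_1*(\varphi\chi)$ and $V:=\varphi^2/\kappa$. Then $\phi_1$ is bounded and nonzero, $\phi_1=G_1*(V\phi_1)$, and $\|V\|_{L^2}<\Sigma$. For $f_0:=V\phi_1\one_{\{|\phi_1|>\delta\}}$ we have
\[
\sup|G_1*f_0-\phi_1|\le\delta\,\|G_1\|_{L^2}\|V\one_{\{0<|\phi_1|\le\delta\}}\|_{L^2}=o(\delta)\qquad\text{as $\delta\to0$}.
\]
Thus $\phi/\phi_1\to1$ uniformly on $\{|\phi_1|>\delta\}$, and a small $\delta$ will do.
\end{proof}

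Apply Lemma \ref{L:Test} with $f=e^tf_0$, $U=e^t\phi$ and $h=f_0/\phi$, and let $\Sigma\downarrow\calS$. This gives
\begin{align}\label{E:Pos}
\calE\ge\sfe(\calS)>0.
\end{align}

\subsection{A lemma on the initial data}
The next lemma shows that the rate $\calE$ can be attained from any initial data satisfying \eqref{E:J2}, whatever the sign of $Y$.

\begin{lemma}\label{L:Opt}
Let $\eta,\tau_0,c_0,M>0$. There is a finite $T_1$ with the following property. If $T\ge T_1$, and $J$ is a bounded measurable function on $[0,T]\times\R^d$ with $c_0\le|J|\le M$ on $(0,\tau_0]\times\R^d$, then there is an $h\in\calH_T$ with $\|h\|^2\le2C_1T$ for which the solution of $v=J+Y\star(hv)$ satisfies
\[
|v(T,0)|\ge\exp\left((\calE-\eta)T+\tfrac12\|h\|^2\right).
\]
\end{lemma}
\begin{proof}
Choose $h_0\in\calH_T$ with $\|k^{h_0}_{T,0}\|\ge\frac12\Psi(T)e^{\|h_0\|^2/2}$. By \eqref{E:Apriori}, $\|h_0\|^2\le C_1T$. Since $\calE>0$, we have $\Psi(T/2)\le\Psi(T)/4$ for large $T$, and then \eqref{E:kPsi} gives
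\[
\|k^{h_0}_{T,0}\|_{[0,T/2]}\ge\tfrac14\Psi(T)e^{\|h_0\|^2/2}.
\]
Let $\tau:=T^{-2/\theta}$. Covering $[0,T/2]$ by at most $T/\tau$ intervals of length $\tau$, we find $s_0\in[0,T/2]$ such that
\[
\|k^{h_0}_{T,0}\|_{[s_0,s_0+\tau]}\ge\tfrac14(\tau/T)^{1/2}\Psi(T)e^{\|h_0\|^2/2}=:N.
\]
We now stretch $[s_0,T]$ onto $[0,T]$. Let $c:=1-s_0/T\in[1/2,1]$, $h':=h_0(s_0+\cdot,\cdot)$ and $h_1:=(h')^{(c)}$. By \eqref{E:Scale} and \eqref{E:Rep}, $\langle k^{h_1}_{T,0},\psi^{(c)}\rangle=\langle k^{h'}_{cT,0},\psi\rangle$ for all $\psi\in\calH_{cT}$. Hence
\[
\|h_1\|\le\|h_0\|,\qquad\|k^{h_1}_{T,0}\|_{[0,2\tau]}=c^{-\theta/2}\|k^{h'}_{cT,0}\|_{[0,2c\tau]}\ge N.
\]
So there is a $\psi$ with $\|\psi\|=1$, vanishing after time $2\tau$, such that $|\langle k^{h_1}_{T,0},\psi\rangle|\ge N$. Let $v=J+Y\star(h_1v+\psi)$. By \eqref{E:Rep}, $|v(T,0)|\ge N$ after replacing $\psi$ by $-\psi$ if necessary.

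It remains to absorb $\psi$ into the potential. We have $\|Y\|_{[0,2\tau]}=C/T$. With suprema taken over $(0,2\tau]\times\R^d$, it follows that
\[
\sup|v-J|\le CT^{-1}\left(\sqrt{C_1T}\,\sup|v|+1\right).
\]
Therefore $|v|\ge c_0/2$ on this set once $T$ is large in terms of $\tau_0$, $c_0$ and $M$. Put $h:=h_1+\psi/v$. Then $v=J+Y\star(hv)$ and $\|h\|\le\|h_0\|+2/c_0$, so that $\|h\|^2\le\|h_0\|^2+O(\sqrt T)$. Since $\log N=\calE T+\frac12\|h_0\|^2+o(T)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:Const}}\label{SS:Const}
\begin{proof}[Proof of Theorem \ref{T:Const}]
By Lemma \ref{L:Opt} with $J\equiv1$, the lower limit in \eqref{E:calE} is at least $\calE$. By \eqref{E:Rep}, $|v_h(T,0)|\le1+\|h\|\,\|k^h_{T,0}\|$. In view of \eqref{E:Crude}, the quantity $|v_h(T,0)|e^{-\|h\|^2/2}$ is bounded by a constant when $\|h\|^2\ge C'T$ with $C'$ large. For the other $h$ it is at most $1+\sqrt{C'T}\,\Psi(T)$. So the upper limit in \eqref{E:calE} is at most $\calE$. The two bounds on $\calE$ are \eqref{E:Pos} and Proposition \ref{P:Rate}.
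\end{proof}

\section{Proofs of Theorems \ref{T:Upper} and \ref{T:Lower}}\label{S:Proof}
For a deterministic or random $h$, we write $A_s:=\frac12\|h\|_{[0,s]}^2$ throughout this section.

\subsection{Proof of Theorem \ref{T:Upper}}
\begin{proof}[Proof of Theorem \ref{T:Upper}]
Fix $\lambda>\overline\lambda$ and $\mu>\calE$. Choose $r\in(\overline\lambda/\lambda,1)$ with $r^2\mu>\calE$, define $\delta>0$ by $r^2=1-4\delta$, and fix $q\ge2$ with $q\delta\mu>m_*$. The function $\varrho:=\rho/\lambda$ satisfies $|\varrho(z)|\le r|z|+B$ for some $B>0$.

Apply \eqref{E:ScaleU} with $c^\theta=\lambda^2p$ and drop the tilde, so that
\[
u=J+p^{-1/2}\,Y\star(\varrho(u)\W).
\]
By \eqref{E:J1}, $|J(s,y)|\le C_0e^{\mu s}$ when $p$ is large. It suffices to prove that, for all large $p$,
\begin{align}\label{E:UGoal}
\|u(T,0)\|_p\le Ce^{\mu T}\qquad\text{for all $T>0$}.
\end{align}
In this proof, constants do not depend on $p$, on $T$, on the point used in \eqref{E:ScaleU}, or on the truncation level $n$ below.

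{\bigskip\noindent\bf Step 1. Change of measure.~}
Let $F:=(1\vee|u(T,0)|)\wedge n$ and $D_s:=\E[F^p\mid\calF_s]/\E[F^p]$. This martingale is bounded above and below by positive constants. By the martingale representation theorem, there is a predictable $h$ with $\E[A_T]<\infty$ such that
\[
D_T=\exp\left(\sqrt p\int_0^T\!\!\int_{\R^d}h\,\ud W-pA_T\right).
\]
Let $\ud Q=D_T\,\ud P$. By Girsanov's theorem, $\widetilde W(\ud s,\ud y):=W(\ud s,\ud y)-\sqrt p\,h(s,y)\,\ud s\,\ud y$ is a white noise under $Q$. Thus $\E_Q[\log D_T]=p\,\E_Q[A_T]$, and by Jensen's inequality,
\begin{align}\label{E:Entropy}
\log\|F\|_p=\E_Q[\log F-A_T]\le\log\E_Q\left[(1+|u(T,0)|)e^{-A_T}\right].
\end{align}
Set $\Phi_s:=\mu s+A_s$ and
\[
X:=\sup_{s\le T,\,y\in\R^d}\left\|e^{-\Phi_s}u(s,y)\right\|_{L^q(Q)}.
\]
This is finite by \eqref{E:Mild}, because $D_T$ is bounded. We will show that $X\le C$ for large $p$. Then \eqref{E:Entropy} gives $\|F\|_p\le1+Ce^{\mu T}$, and \eqref{E:UGoal} follows by letting $n\to\infty$.

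{\bigskip\noindent\bf Step 2. A pathwise estimate.~}
Write $\varrho(u)=\zeta_1u+\zeta_2$, where
\[
\zeta_1:=\frac{r\operatorname{sgn}(u)\varrho(u)}{r|u|+B}\in[-r,r],\qquad\zeta_2:=\frac{B\varrho(u)}{r|u|+B}\in[-B,B].
\]
Then $u=J+N+Y\star(\zeta_1hu+\zeta_2h)$, where $N$ is a jointly measurable version of
\[
N(t,x)=p^{-1/2}\int_0^t\!\!\int_{\R^d}Y(t-s,x-y)\varrho(u(s,y))\,\widetilde W(\ud s,\ud y).
\]
Fix $(t,x)$ with $t\le T$. The second moments of $u$ and $N$ under $Q$ are bounded on $[0,T]\times\R^d$. Hence Lemma \ref{L:k}(2) applies almost surely, with the potential $\zeta_1h$. Put
\[
k:=k^{\zeta_1h}_{t,x},\qquad w(s):=e^{-(\Phi_t-\Phi_s)},\qquad G(s,y):=e^{-\Phi_s}\left(|J(s,y)|+|N(s,y)|+B\right).
\]
With integrals over $[0,t]\times\R^d$, we obtain
\begin{align}\label{E:Path}
e^{-\Phi_t}|u(t,x)|\le G(t,x)+\iint w\,|k|\,|h|\,G.
\end{align}
We need three bounds. First,
\begin{align}\label{E:B1}
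\iint w^{2\delta}h^2\le2\int_0^tw(s)^{2\delta}\,\ud\Phi_s\le1/\delta.
\end{align}
Second, $\Psi(s)\le Ce^{r^2\mu s}$ for all $s\ge0$, because $r^2\mu>\calE$. Since $|\zeta_1|\le r$, \eqref{E:kPsi} gives $\|k\|_{[s,t]}^2\le Cw(s)^{-2r^2}$. The function $w$ is continuous and increasing with $w(t)=1$. Hence the integral of $k^2$ over $\{w>z\}$ is at most $Cz^{-2+8\delta}$ for $z\in(0,1)$, and
\begin{align}\label{E:B2}
\iint w^{2-4\delta}k^2\le C\int_0^1z^{1-4\delta}z^{-2+8\delta}\,\ud z\le C.
\end{align}
Third, \eqref{E:kK} with $b=1$ gives
\begin{align}\label{E:B3}
w(s)^{2-4\delta}k(s,y)^2\le w(s)^{2-4\delta}e^{2r^2(A_t-A_s)}\calK(t-s,x-y)\le\calK(t-s,x-y).
\end{align}
Now use the Cauchy--Schwarz inequality with \eqref{E:B1}, then H\"older's inequality with \eqref{E:B2}, and finally \eqref{E:B3}:
\begin{align*}
\iint w\,|k|\,|h|\,G
&\le C\left(\iint w^{2-4\delta}k^2\,(w^\delta G)^2\right)^{1/2}
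\le C\left(\iint w^{2-4\delta}k^2\,(w^\delta G)^q\right)^{1/q}\\
&\le C\left(\iint\calK(t-s,x-y)\,e^{-q\delta\mu(t-s)}\,G(s,y)^q\,\ud y\,\ud s\right)^{1/q}.
\end{align*}
The last kernel is deterministic, and it is integrable on $\R_+\times\R^d$ by \eqref{E:KInt} and the choice of $q$. Taking $L^q(Q)$-norms in \eqref{E:Path}, we conclude that
\begin{align}\label{E:X}
X\le C\sup_{s\le T,\,y}\|G(s,y)\|_{L^q(Q)}\le C+C\sup_{s\le T,\,y}\left\|e^{-\Phi_s}N(s,y)\right\|_{L^q(Q)}.
\end{align}

{\bigskip\noindent\bf Step 3. The stochastic integral.~}
For fixed $(t,x)$, consider the continuous $Q$-martingale
\[
M_s:=\int_0^s\!\!\int_{\R^d}e^{-\mu(t-\tau)}Y(t-\tau,x-y)\,e^{-\Phi_\tau}\varrho(u(\tau,y))\,\widetilde W(\ud\tau,\ud y),\qquad0\le s\le t.
\]
Integration by parts gives
\[
\sqrt p\,e^{-\Phi_t}N(t,x)=e^{-A_t}\int_0^te^{A_s}\,\ud M_s=M_t-\int_0^tM_s\,e^{A_s-A_t}\,\ud A_s.
\]
The right-hand side is at most $2\sup_{s\le t}|M_s|$ in absolute value. By the Burkholder--Davis--Gundy and Minkowski inequalities,
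\[
\left\|e^{-\Phi_t}N(t,x)\right\|_{L^q(Q)}\le Cp^{-1/2}(X+B)\left(\int_0^\infty e^{-2\mu s}s^{\theta-1}\,\ud s\right)^{1/2}.
\]
So \eqref{E:X} becomes $X\le C+Cp^{-1/2}X$. Since $X$ is finite, $X\le2C$ for $p\ge4C^2$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{T:Lower}}
\begin{proof}[Proof of Theorem \ref{T:Lower}]
Fix $\lambda\in(0,\underline\lambda)$ and $\delta\in(0,1)$. Put $\eta:=\frac13\min(\calE,1)\delta$, $K:=\lambda/l_\rho$ and $\varrho:=\rho/\lambda$. There is a finite $R$ such that
\begin{align}\label{E:Ratio}
|z/\varrho(z)|\le K\quad\text{for all $z$},\qquad|z/\varrho(z)|\le1\quad\text{for $|z|>R$}.
\end{align}
Apply \eqref{E:ScaleU} with $c^\theta=\lambda^2(p-1)$, drop the tilde, and let $T:=ct$. Then
\[
u=J+(p-1)^{-1/2}\,Y\star(\varrho(u)\W),
\]
and we have to bound $\|u(T,0)\|_p$ from below. Since $p\ge p_0$, the number $c$ is bounded away from zero. By \eqref{E:J1} and \eqref{E:J2}, Lemma \ref{L:Opt} applies to $J$ with parameters that do not depend on $p$ or $x$. For $T\ge T_1$, let $h$ and $v$ be given by that lemma, and define $s_1\in(0,T)$ by
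\[
s_1+A_{s_1}=\delta T.
\]

Consider the predictable field and the exponential martingale
\begin{gather*}
a(s,y):=(p-1)^{1/2}\,h(s,y)\,\frac{u(s,y)}{\varrho(u(s,y))}\,\one_{\{s\le s_1\text{ or }|u(s,y)|>R\}},\\
D_s:=\exp\left(\int_0^s\!\!\int_{\R^d}a\,\ud W-\tfrac12\|a\|_{[0,s]}^2\right).
\end{gather*}
By \eqref{E:Ratio}, $\frac12\|a\|_{[0,T]}^2\le(p-1)(K^2\delta T+A_T)$, and this bound is deterministic. So $D_T$ has mean one and moments of all orders. Let $p'=p/(p-1)$. Writing $D_T^{p'}$ as the exponential martingale of $p'a$ times $\exp(\frac12p'(p'-1)\|a\|_{[0,T]}^2)$, we get
\begin{align}\label{E:Dnorm}
\|D_T\|_{p'}\le\exp\left(K^2\delta T+A_T\right).
\end{align}

The function $\bar v(s,y):=\E[D_Tu(s,y)]$ is bounded on $[0,T]\times\R^d$. Since $D_T=1+\iint D_sa\,\ud W$, the It\^o isometry and the martingale property of $D$ give
\[
\bar v=J+(p-1)^{-1/2}\,Y\star\E[D_T\,a\,\varrho(u)]=J+Y\star(h\bar v+\psi),
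\]
where
\[
\psi(s,y):=-h(s,y)\,\one_{\{s>s_1\}}\,\E\left[D_Tu(s,y)\one_{\{|u(s,y)|\le R\}}\right].
\]
Note that $|\psi|\le R|h|\one_{\{s>s_1\}}$. By \eqref{E:Rep}, \eqref{E:kPsi} and the bound $\Psi(s)\le Ce^{(\calE+\eta)s}$,
\begin{align*}
|\bar v(T,0)-v(T,0)|=|\langle k^h_{T,0},\psi\rangle|
&\le C\sqrt T\exp\left((\calE+\eta)T+A_T-\calE s_1-A_{s_1}\right)\\
&\le C\sqrt T\exp\left((\calE-2\eta)T+A_T\right).
\end{align*}
In the last step we used $\calE s_1+A_{s_1}\ge3\eta T$. On the other hand, $|v(T,0)|\ge\exp((\calE-\eta)T+A_T)$. Hence $|\bar v(T,0)|\ge\frac12|v(T,0)|$ for all $T$ beyond a threshold that does not depend on $p$ or $x$. By H\"older's inequality and \eqref{E:Dnorm},
\[
\|u(T,0)\|_p\ge\frac{|\bar v(T,0)|}{\|D_T\|_{p'}}\ge\frac12\exp\left((\calE-\eta-K^2\delta)T\right).
\]
Recall that $T=\lambda^{2/\theta}(p-1)^{1/\theta}t$. The theorem follows by taking $\lambda$ close to $\underline\lambda$ and $\delta$ small.
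\end{proof}

\section{Proof of Theorem \ref{T:Value}}\label{S:Value}
In view of \eqref{E:Pos}, parts (1) and (2) will follow if we show that $\calE\le\sfe(\Sigma)$ for every $\Sigma\in(0,\calS)$.

\subsection{The case $\beta+\gamma\le1$}
For $a>0$, let $P_a(\xi):=a^\gamma(a^\beta+\frac\nu2|\xi|^\alpha)$, and define the dual quadratic forms
\[
\calQ_a(w):=\frac{1}{(2\pi)^d}\int_{\R^d}P_a(\xi)|\widehat w(\xi)|^2\,\ud\xi,\qquad
\calQ_a^*(w):=\frac{1}{(2\pi)^d}\int_{\R^d}\frac{|\widehat w(\xi)|^2}{P_a(\xi)}\,\ud\xi.
\]
Rescaling $x$ by $a^{\beta/\alpha}$ in \eqref{E:S}, and then using duality, we see that
\begin{align}\label{E:GN}
\calQ_a(w)\ge\calS a^{(1+\theta)/2}\|w\|_{L^4}^2,\qquad\calQ_a^*(w)\le\calS^{-1}a^{-(1+\theta)/2}\|w\|_{L^{4/3}}^2.
\end{align}

\begin{lemma}\label{L:Energy}
Suppose that $\beta+\gamma\le1$. Let $a\in L^1(0,T)$ be bounded below by a positive constant, and let $\Lambda(t):=\int_0^ta(s)\,\ud s$. If $f\in\calH_T$ and $v=Y\star f$, then
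\[
\int_0^Te^{-2\Lambda(t)}\calQ_{a(t)}(v(t,\cdot))\,\ud t\le\int_0^Te^{-2\Lambda(t)}\calQ^*_{a(t)}(f(t,\cdot))\,\ud t<\infty.
\]
\end{lemma}
\begin{proof}
By Schneider's theorem \cite{Schneider}, $y\mapsto E_{\beta,\beta+\gamma}(-y)$ is completely monotonic when $\beta\le1$ and $\gamma\ge0$. Moreover, $t^\beta$ is a Bernstein function and $t^{\beta+\gamma-1}$ is completely monotonic. So $t\mapsto\widehat Y(t,\xi)$ is completely monotonic. By Bernstein's theorem and \eqref{E:Laplace}, there is a positive measure $m_\xi$ on $[0,\infty)$ with
\[
\widehat Y(t,\xi)=\int e^{-rt}\,m_\xi(\ud r),\qquad\int\frac{m_\xi(\ud r)}{b+r}=\frac{1}{P_b(\xi)}\quad\text{for all $b>0$}.
\]
Fix $\xi$ outside a null set, and let $X_r(t):=\int_0^te^{-r(t-s)}\widehat f(s,\xi)\,\ud s$. Then
\[
\frac12\frac{\ud}{\ud t}\left(e^{-2\Lambda}|X_r|^2\right)+(a+r)e^{-2\Lambda}|X_r|^2=e^{-2\Lambda}\Re\big(\widehat f\,\overline{X_r}\big).
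\]
Integrating in $t$ and applying the Cauchy--Schwarz inequality, we get
\begin{align}\label{E:Xr}
\int_0^Te^{-2\Lambda}(a+r)|X_r|^2\,\ud t\le\int_0^Te^{-2\Lambda}\frac{|\widehat f|^2}{a+r}\,\ud t.
\end{align}
Since $\widehat v(t,\xi)=\int X_r(t)\,m_\xi(\ud r)$, the Cauchy--Schwarz inequality also gives
\[
P_{a(t)}(\xi)\,|\widehat v(t,\xi)|^2\le\int(a(t)+r)|X_r(t)|^2\,m_\xi(\ud r).
\]
Integrate \eqref{E:Xr} against $m_\xi$, use this bound, and integrate the resulting inequality in $\xi$. The right-hand side is finite because $P_{a(t)}(\xi)$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Value}(1)]
Fix $\Sigma\in(0,\calS)$ and $T\ge1$. Take $h,\psi\in\calH_T$ with $\|h\|^2\le C_1T$ and $\|\psi\|\le1$, and let $v=Y\star(hv+\psi)$. Put
\[
H(t):=\|h(t,\cdot)\|_{L^2},\qquad a(t):=\max\left\{(H(t)/\Sigma)^{2/(1+\theta)},\ \sfe(\Sigma)\right\}.
\]
By \eqref{E:e}, $a\le\sfe(\Sigma)+H^2/2$, so that $\Lambda(T)\le\sfe(\Sigma)T+\|h\|^2/2$. By \eqref{E:GN} and $\|hv\|_{L^{4/3}}\le H\|v\|_{L^4}$, we have at almost every time
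\[
\calQ_a^*(hv)\le\frac{H^2}{\calS^2a^{1+\theta}}\,\calQ_a(v)\le(\Sigma/\calS)^2\calQ_a(v).
\]
By Lemma \ref{L:Energy}, the number $Z:=(\int_0^Te^{-2\Lambda}\calQ_a(v)\,\ud t)^{1/2}$ is finite and satisfies $Z\le(\Sigma/\calS)Z+C$. Hence $Z\le C$, and $\|v\|_{[0,T]}\le Ce^{\Lambda(T)}$.

We convert this into a pointwise bound. By \cite[Theorem 1.6]{Podlubny}, $|\widehat Y(1,\xi)|\le C(1+|\xi|^\alpha)^{-1}$. The inequalities in \eqref{E:theta} are strict. So the Hausdorff--Young inequality and \eqref{E:YScale} show that $\|Y\|_{L^q([0,T]\times\R^d)}\le CT^C$ for some $q>2$. Let $M:=\sup|v|<\infty$. By H\"older's inequality,
\[
M\le\|Y\|_{[0,T]}+CT^C\|h\|\,M^{2/q}\,\|v\|_{[0,T]}^{1-2/q}.
\]
It follows that
\[
|\langle k^h_{T,0},\psi\rangle|\le M\le CT^C\left(1+\|v\|_{[0,T]}\right)\le CT^C\exp\left(\sfe(\Sigma)T+\|h\|^2/2\right).
\]
By \eqref{E:Apriori}, $\Psi(T)\le CT^Ce^{\sfe(\Sigma)T}$, and so $\calE\le\sfe(\Sigma)$.
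\end{proof}

\subsection{The wave equation}
For a nonnegative $q\in L^2([0,\ell_1]\times[0,\ell_2])$, define
\[
R(q):=1+\sum_{n\ge1}\int_{\substack{0<\xi_1<\dots<\xi_n<\ell_1\\0<\eta_1<\dots<\eta_n<\ell_2}}\ \prod_{i=1}^nq(\xi_i,\eta_i)\,\ud\xi_i\,\ud\eta_i.
\]

\begin{lemma}\label{L:Goursat}
If $\mu^3>3/16$, there is a constant $C_\mu$, depending only on $\mu$, such that
\[
R(q)\le C_\mu\exp\left(2\mu\left(\ell_1\ell_2\|q\|_{L^2}^2\right)^{1/3}\right).
\]
\end{lemma}
\begin{proof}
The $n$-th term of $R$ comes from an $n$-linear form on $L^2$ of norm at most $(\ell_1\ell_2)^{n/2}/n!$. So $R$ is continuous, and we may assume that $q$ is strictly positive and constant on the cells of a finite rectangular grid.

{\bigskip\noindent\bf Step 1. Reparametrization.~}
For positive step functions $a(\xi)$ and $b(\eta)$ on the same grid, let
\[
F(a,b):=\iint\frac{q(\xi,\eta)^2}{a(\xi)b(\eta)}\,\ud\xi\,\ud\eta+\int_0^{\ell_1}a(\xi)\,\ud\xi+\int_0^{\ell_2}b(\eta)\,\ud\eta.
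\]
This function of finitely many positive variables has compact sublevel sets, because $q>0$. At a minimum point,
\begin{align}\label{E:EL}
\int\frac{q^2}{b}\,\ud\eta=a^2\qquad\text{and}\qquad\int\frac{q^2}{a}\,\ud\xi=b^2.
\end{align}
Consequently the three terms of $F$ have a common value $\ell$. Comparing with the best constant functions $a$ and $b$, we find that $\ell\le(\ell_1\ell_2\|q\|_{L^2}^2)^{1/3}$.

Pass to the coordinates $\int_0^\xi a$ and $\int_0^\eta b$, and replace $q$ by $q/(ab)$. This preserves the order of the points and the measure $q\,\ud\xi\,\ud\eta$, and hence it preserves $R(q)$. By \eqref{E:EL}, the new function $q$ lives on $[0,\ell]^2$ and satisfies
\begin{align}\label{E:Marg}
\int q(\xi,\eta)^2\,\ud\xi=1\quad\text{for a.e.\ $\eta\in[0,\ell]$},\qquad\int q(\xi,\eta)^2\,\ud\eta=1\quad\text{for a.e.\ $\xi\in[0,\ell]$}.
\end{align}
It remains to prove that $R(q)\le C_\mu e^{2\mu\ell}$ under \eqref{E:Marg}.

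{\bigskip\noindent\bf Step 2. Factorization.~}
Extend $q$ by zero to $\R^2$. On $L^2(\R^2)$, let $T_1:=(\mu+\partial_\xi)^{-1}$ be the convolution in $\xi$ with $e^{-\mu\xi}\one_{\{\xi>0\}}$, and let $T_2$ be the same operator in $\eta$. Put $\kappa:=(\frac{16}{3}\mu^3)^{-1/2}<1$. If $w=T_1f$, then by \eqref{E:Marg} and \eqref{E:Nagy}, for almost every $\eta$,
\[
\int qw^2\,\ud\xi\le\|w(\cdot,\eta)\|_{L^4}^2\le\kappa\int\left((\partial_\xi w)^2+\mu^2w^2\right)\ud\xi=\kappa\int f^2\,\ud\xi.
\]
So $q^{1/2}T_1$ has norm at most $\sqrt\kappa$. The same argument applies to $q^{1/2}T_2^*$, whose adjoint is $T_2q^{1/2}$. Hence $B:=q^{1/2}T_1T_2q^{1/2}$ has norm at most $\kappa$. Now
\[
R(q)=1+e^{2\mu\ell}\sum_{n\ge1}\langle f_+,B^{n-1}f_-\rangle,\qquad f_-:=q^{1/2}e^{-\mu(\xi+\eta)},\quad f_+:=q^{1/2}e^{-\mu(2\ell-\xi-\eta)}.
\]
By \eqref{E:Marg} and the Cauchy--Schwarz inequality in $\xi$, $\|f_\pm\|_{L^2}^2\le(4\mu)^{-1/2}(2\mu)^{-1}$. Summing the geometric series finishes the proof.
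\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Value}(2)]
Let $c:=\sqrt{\nu/2}$. Then $Y(t,x)=(2c)^{-1}\one_{\{|x|<ct\}}$, $\theta=2$, and $\calS^2=16c/3$ by \eqref{E:Nagy}. Fix $\Sigma\in(0,\calS)$ and define $\mu$ by $\mu^3=c/\Sigma^2>3/16$.

We use the coordinates $\xi=t+x/c$ and $\eta=t-x/c$, for which $\ud t\,\ud x=\frac c2\,\ud\xi\,\ud\eta$. The function $k^h_{T,0}$ vanishes outside the backward light cone of $(T,0)$, which has area $cT^2$. For $(s,y)$ in this cone, the definition of $k^h_{T,0}$ gives
\[
|k^h_{T,0}(s,y)|\le(2c)^{-1}R(q),
\]
where $q$ is the restriction of $|h|/4$ to the characteristic rectangle with opposite vertices $(s,y)$ and $(T,0)$. The sides of this rectangle satisfy $\ell_1+\ell_2\le2T$, and $\|q\|_{L^2(\ud\xi\,\ud\eta)}^2\le\|h\|^2/(8c)$. By Lemma \ref{L:Goursat} and \eqref{E:e},
\[
\|k^h_{T,0}\|\le CT\exp\left(T\left(\frac{\|h\|^2}{\Sigma^2T}\right)^{1/3}\right)\le CT\exp\left(\sfe(\Sigma)T+\tfrac12\|h\|^2\right).
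\]
Hence $\calE\le\sfe(\Sigma)$. Finally, $\sfe(\calS)=\frac23(8c)^{-1/2}=\frac13(2\nu)^{-1/4}$.
\end{proof}

\subsection{Large values of $\gamma$}
\begin{proof}[Proof of Theorem \ref{T:Value}(3)]
Condition \eqref{E:Dalang} holds for large $\gamma$, and $\calS$ does not depend on $\gamma$. The means of $(2+\cos s)^{-1}$ and $(2+\cos s)^{-2}$ over a period are $3^{-1/2}$ and $2\cdot3^{-3/2}$. Therefore
\[
\kappa:=\frac{1}{2\pi}\int_0^{2\pi}\left(\frac{1+\cos s}{1+\frac12\cos s}\right)^2\ud s=4-\frac{16}{3\sqrt3}<1.
\]
By Lemma \ref{L:Ground}, we can fix $f_0$ and $\phi=G_1*f_0$, independently of $\gamma$, with $\kappa\|f_0/\phi\|_{L^2}^2<\calS^2$. Let
\[
n:=\left\lfloor\frac{\sqrt{2\gamma\log2}}{2\pi}\right\rfloor,\qquad\omega:=\tan\frac{2\pi n}{\gamma},\qquad z:=1+i\omega.
\]
Then $\gamma\arg z=2\pi n$, and $\gamma\omega^2\to2\log2$ as $\gamma\to\infty$. Hence
\[
z^{-\gamma}=(1+\omega^2)^{-\gamma/2}\to\tfrac12\qquad\text{and}\qquad G_z\to G_1\ \text{in $L^2(\R^d)$}.
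\]
Take $f(t,x):=e^t(1+\cos\omega t)f_0(x)$ in \eqref{E:U}. By \eqref{E:Mode},
\[
e^{-t}U(t,x)=\phi(x)+\Re\left[e^{i\omega t}z^{-\gamma}(G_z*f_0)(x)\right]=\phi(x)\left(1+\tfrac12\cos\omega t\right)+o(1)
\]
as $\gamma\to\infty$, uniformly in $(t,x)$. Since $|\phi|$ is bounded below on $\{f_0\ne0\}$, the potential $h:=f/U$ is well defined for large $\gamma$, and
\[
h(t,x)=(1+o(1))\,\frac{f_0(x)}{\phi(x)}\cdot\frac{1+\cos\omega t}{1+\frac12\cos\omega t}
\]
uniformly in $(t,x)$. Thus there is a $\Sigma<\calS$ such that $\lim_{t\to\infty}t^{-1}\|h\|_{[0,t]}^2\le\Sigma^2$ for all large $\gamma$. For these $\gamma$, Lemma \ref{L:Test} gives $\calE\ge\sfe(\Sigma)>\sfe(\calS)$.
\end{proof}

\end{document}
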